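# A short proof that twisted Alexander modules detect the unlink

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedl and Vidussi proved that twisted Alexander modules detect trivial links, using the virtual fibering and virtual specialness theorems. We give a short proof that avoids these theorems. If a link has the twisted Alexander modules of the unlink, then every unitary representation of its group can be deformed to the trivial one without changing the real traces of the longitudes. Residual finiteness and Dehn's lemma then show that the link is trivial.

## 1. Introduction

Let $L=L_1\cup\dots\cup L_m\subset S^3$ be an oriented link with exterior $X$ and group $G=\pi_1X$. Let $\phi\colon G\to\mathbb Z$ send each meridian to $1$, and put $\Lambda=\mathbb Q[t^{\pm1}]$. Given $\alpha\colon G\to GL(k,\mathbb Q)$, let $g\in G$ act on $\Lambda^k$ by $t^{\phi(g)}\alpha(g)$. The *twisted Alexander module* is
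$$M_\alpha=H_1(X;\Lambda^k).$$
Write $\operatorname{rk}(L,\alpha)$ for its rank and $\tilde\Delta_L^\alpha$ for the order of its torsion submodule, which is defined up to units.

**Theorem** (Friedl–Vidussi [4, arXiv version, Theorem 1.3]). *The link $L$ is trivial if and only if $\operatorname{rk}(L,\alpha)=k(m-1)$ and $\tilde\Delta_L^\alpha=1$ for every representation $\alpha\colon G\to GL(k,\mathbb Q)$.*

Since $\Lambda$ is a principal ideal domain, the condition in the theorem says:
$$M_\alpha\cong\Lambda^{k(m-1)}\quad\text{for every } k \text{ and every }\alpha\colon G\to GL(k,\mathbb Q).\tag{A}$$

### Previous work

Silver and Williams [14] showed that integral twisted Alexander polynomials detect the unknot, using a largeness theorem of Lackenby. Friedl and Vidussi [2] reproved this and treated the Hopf link. They used the geometric decomposition and the results of Cooper–Long–Reid, Kojima and Luecke on virtual Betti numbers.

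For general links, the only proof I know in the literature is that of [4]. It first shows that $L$ splits completely, and then that each component is unknotted. Both steps use the detection of the Thurston norm by twisted Alexander polynomials [3]. That result rests on Agol's virtual fibering theorem [1] and on the virtual specialness theorems of Wise, Liu and Przytycki–Wise [16, 7, 12].

One could instead obtain the splitting step from Lück's approximation theorem [9] and the Lott–Lück computation of $L^2$-Betti numbers [8]. That route needs residual finiteness, the geometric decomposition and $L^2$-analysis, and it still leaves the knot case to be treated.

### What is new

The contribution of this paper is an elementary proof of the following statement.

**Proposition.** *If $L$ satisfies* (A), *then every homomorphism $G\to U(k)$ sends every longitude of $L$ to the identity.*

The proof uses linear algebra, the Nullstellensatz, the inverse function theorem and Poincaré duality. It treats all links at once. There is no splitting step, and no use of the Thurston norm, fibrations or $L^2$-invariants.

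To deduce the theorem we use two classical facts, once each, at the very end.

- **Residual finiteness** (Thurston, Hempel [5]). Every nontrivial element of a link group has nontrivial image in some finite quotient.
- **Dehn's lemma** (Papakyriakopoulos [11]). A simple closed curve in $\partial X$ that is null-homotopic in $X$ bounds a properly embedded disc in $X$.

Neither fact concerns twisted homology. Residual finiteness does depend on Thurston's hyperbolization of Haken manifolds. However, it is a much older and weaker statement than the virtual specialness used in [4], and Remark 1 shows that some result producing finite quotients is implicit in the theorem itself.

Several ingredients are borrowed. The identification of infinitesimal deformations with cocycles is due to Weil [15]. Lemma 2 adapts the $T^1$-lifting idea of Ran and Kawamata [13, 6]. Lemma 3(b) uses the standard "half lives, half dies" argument. The final passage from longitudes to triviality is well known; see [10, §12.2] for knots.

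## 2. Counting cocycles

A *cocycle* with values in a $G$-module $V$ is a map $f\colon G\to V$ such that $f(gh)=f(g)+gf(h)$. The space of cocycles is denoted $Z^1(G;V)$. All representations below are finite-dimensional.

Fix a presentation $G=\langle g_1,\dots,g_n\mid w_1,\dots,w_\ell\rangle$, and let $F$ be the free group on the $g_j$. For an $F$-module $V$, a cocycle on $F$ is freely determined by its values on the generators. Its values on the relators are obtained from these by the linear map
$$J_V\colon V^n\to V^\ell$$
given by the Fox matrix $(\partial w_i/\partial g_j)$, whose entries lie in $\mathbb ZF$. Hence, if $V$ is a $G$-module,
$$Z^1(G;V)=\ker J_V.$$

The module $M_\alpha$ is the first homology of the twisted chain complex of the presentation 2-complex,
$$\Lambda^{k\ell}\xrightarrow{\ \partial_2\ }\Lambda^{kn}\xrightarrow{\ \partial_1\ }\Lambda^k .$$
The cokernel of $\partial_1$ is the module of coinvariants. It is torsion, because $\det(t\alpha(\mu)-I)\ne0$ for a meridian $\mu$. So $\operatorname{im}\partial_1$ is free of rank $k$. The sequence $0\to M_\alpha\to\operatorname{coker}\partial_2\to\operatorname{im}\partial_1\to0$ therefore splits:
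$$\operatorname{coker}\partial_2\cong M_\alpha\oplus\Lambda^k. \tag{1}$$

If $L$ is trivial, we can take $n=m$ and $\ell=0$. Then (1) reads $\Lambda^{km}\cong M_\alpha\oplus\Lambda^k$, which gives (A). This proves the "only if" direction of the theorem.

**From here to the end of Section 5 we assume (A).**

**Lemma 1.** *Every real representation $V$ of $G$ satisfies $\dim Z^1(G;V)=m\dim V$.*

*Proof.* First let $V$ be a rational representation of dimension $k$, and let $\alpha$ be its dual. By (A) and (1), $\operatorname{coker}\partial_2\cong\Lambda^{km}$. So the cokernel of $\partial_2|_{t=1}$ has dimension $km$. The dual of the chain complex at $t=1$ is the cochain complex with coefficients in $V$. Hence the dual of this cokernel is $Z^1(G;V)$, and the formula holds over $\mathbb Q$.

Now let $V=\mathbb R^k$, with action $\beta$. Choose a nonzero minor $\delta$ of $J_V$ of maximal size, taking $\delta=1$ if $J_V=0$. Let $S\subset\mathbb R$ be the $\mathbb Q$-algebra generated by $\delta^{-1}$ and the entries of the matrices $\beta(g_j)^{\pm1}$. By the Nullstellensatz, the quotient $E$ of $S$ by a maximal ideal is a number field.

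Reducing $\beta$ makes $E^k$ a $G$-module. The rank of the Fox matrix is unchanged, since $\delta$ stays nonzero and all larger minors stay zero. Viewing $E^k$ as a rational representation, we obtain
$$\dim_{\mathbb R}Z^1(G;V)=\dim_EZ^1(G;E^k)=\frac{m\dim_{\mathbb Q}E^k}{[E:\mathbb Q]}=mk.\qquad\square$$

## 3. The unitary representations form a manifold

Fix $k$ and identify $\operatorname{Hom}(F,U(k))$ with $U(k)^n$. The compact set $R=\operatorname{Hom}(G,U(k))$ is the fibre over $(I,\dots,I)$ of the real-analytic map
$$r\colon U(k)^n\to U(k)^\ell,\qquad r(\sigma)=(\sigma(w_1),\dots,\sigma(w_\ell)).$$
Let $\mathfrak u$ be the Lie algebra of $U(k)$, with the invariant inner product $\langle u,v\rangle=-\operatorname{tr}(uv)$. Write $\mathfrak u_\sigma$ for $\mathfrak u$ with $F$ acting by conjugation through $\sigma$.

By the product rule, a tangent vector $\dot\sigma$ at $\sigma$ defines a cocycle $f(g)=\dot\sigma(g)\sigma(g)^{-1}$ on $F$ with values in $\mathfrak u_\sigma$. Thus, when tangent spaces are trivialized by right translation,
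$$dr_\sigma=J_{\mathfrak u_\sigma}\qquad\text{for every }\sigma\in U(k)^n. \tag{2}$$

**Lemma 2.** *$R$ is a smooth submanifold of $U(k)^n$, and $T_\rho R=Z^1(G;\mathfrak u_\rho)$ for every $\rho\in R$.*

*Proof.* By (2) and Lemma 1, $\ker dr_\rho=Z^1(G;\mathfrak u_\rho)$ has dimension $d=mk^2$. By the analytic inverse function theorem, there are analytic coordinates centred at $\rho$ and at $r(\rho)$ in which
$$r(x,y)=(y,\,q(x,y)),\qquad x\in\mathbb R^d .$$
It suffices to show that $q(x,0)=0$ for all small $x$. For then $R$ is locally $\{y=0\}$, and its tangent space is a $d$-dimensional subspace of $\ker dr_\rho$, hence all of it.

Suppose not. By analyticity there are $a\in\mathbb R^d$, $N\ge1$ and $c\neq0$ such that
$$q(sa,0)=cs^N+O(s^{N+1}).$$
Let $\sigma_s\in U(k)^n$ be the point with coordinates $(sa,0)$. Taking Taylor series in $s$, conjugation through $\sigma_s$ defines an action of $F$ on
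$$W=\mathfrak u\otimes_{\mathbb R}\mathbb R[s]/(s^N).$$
The relators act trivially, since $\sigma_s(w_i)=I+O(s^N)$. So $W$ is a real representation of $G$ of dimension $Nk^2$. By Lemma 1, $\dim_{\mathbb R}\ker J_W=Nd$.

By (2), $J_W$ is the reduction of $dr_{\sigma_s}$ modulo $s^N$. Passing from right-invariant frames to coordinate frames multiplies this matrix on each side by an invertible analytic matrix. Therefore
$$\begin{pmatrix}0&I\\ \partial_xq(sa,0)&\partial_yq(sa,0)\end{pmatrix},$$
regarded as a matrix over $\mathbb R[s]/(s^N)$, also has a kernel of real dimension $Nd$.

This kernel consists of the pairs $(\xi,0)$ with $\xi\in(\mathbb R[s]/(s^N))^d$ and $\partial_xq(sa,0)\,\xi=0$. Its dimension can be $Nd$ only if $\partial_xq(sa,0)\equiv0 \pmod{s^N}$. But
$$\partial_xq(sa,0)\,a=\frac{d}{ds}\,q(sa,0)=Ncs^{N-1}+O(s^N),$$
a contradiction. $\square$

## 4. Cocycles on the boundary

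Let $T_i\subset\partial X$ be the torus around $L_i$. Let $\mu_i,\lambda_i\in G$ be the images of the meridian and the preferred longitude in $\pi_1T_i$. These two elements commute.

Let $V$ be an orthogonal real representation of $G$. Let $V_i\subset V$ be the subspace fixed by both $\mu_i$ and $\lambda_i$, and let $p_i\colon V\to V_i$ be the orthogonal projection. Note that $p_i(\mu_iv)=p_i(\lambda_iv)=p_i(v)$.

**Lemma 3.**

(a) *Every $f\in Z^1(G;V)$ satisfies $p_if(\lambda_i)=0$ for all $i$.*

(b) *Given vectors $v_i\in V_i$ for $i=1,\dots,m$, there is $f\in Z^1(G;V)$ with $p_if(\mu_i)=v_i$ for all $i$.*

*Proof.* (a) Let $\phi_i\colon G\to\mathbb Z$ be the linking number with $L_i$, so that $\phi_i(\mu_i)=1$ and $\phi_i(\lambda_i)=0$. Let $V'$ be $V\oplus V$ with the action
$$g(v,w)=(gv+\phi_i(g)\,gw,\ gw).$$
Projection to the second factor gives an exact sequence
$$0\to Z^1(G;V)\to Z^1(G;V')\to Z^1(G;V).$$
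By Lemma 1 the middle term has twice the dimension of the outer terms, so the last map is onto. Thus $f$ lifts to a cocycle $(b,f)$, and
$$b(gh)=b(g)+g\,b(h)+\phi_i(g)\,g f(h).$$
Applying $p_i$ to the equation $b(\mu_i\lambda_i)=b(\lambda_i\mu_i)$ gives
$$p_ib(\mu_i)+p_ib(\lambda_i)+p_if(\lambda_i)=p_ib(\lambda_i)+p_ib(\mu_i).$$
This proves (a).

(b) We have $H^0(T_i;V_i^\perp)=0$ by the definition of $V_i$. Then $H^2(T_i;V_i^\perp)=0$ by duality, and $H^1(T_i;V_i^\perp)=0$ because $\chi(T_i)=0$. Hence
$$H^1(\partial X;V)=\bigoplus_i\operatorname{Hom}(\pi_1T_i,V_i)=\bigoplus_i\,(V_i\oplus V_i),$$
and the class of a cocycle $f$ restricts to $\big(p_if(\mu_i),\,p_if(\lambda_i)\big)_i$.

Since $V$ is self-dual, Poincaré–Lefschetz duality identifies the two maps in the exact sequence
$$H^1(X;V)\to H^1(\partial X;V)\to H^2(X,\partial X;V)$$
as transposes of each other, up to sign. They therefore have equal rank, so the image of the first has half the dimension of $H^1(\partial X;V)$. By (a), this image lies in $\bigoplus_i(V_i\oplus0)$, which also has half the dimension. So the two subspaces are equal. $\square$

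## 5. Deforming to the trivial representation

*Proof of the Proposition.* Let $h$ be a smooth, real, conjugation-invariant function on a conjugation-invariant open subset of $U(k)$. Define $\nabla h(A)\in\mathfrak u$ by
$$\langle\nabla h(A),u\rangle=\frac{d}{ds}\Big|_{s=0}h(e^{su}A).$$
By invariance, $\nabla h(A)$ is fixed under conjugation by every unitary matrix that commutes with $A$.

Take $\rho\in R$, $V=\mathfrak u_\rho$ and $g\in\{\mu_i,\lambda_i\}$, with $\rho(g)$ in the domain of $h$. Since $\mu_i$ and $\lambda_i$ commute, $\nabla h(\rho(g))\in V_i$. By Lemma 2, the tangent vectors to $R$ at $\rho$ are exactly the cocycles $f\in Z^1(G;V)$. The derivative of $\rho\mapsto h(\rho(g))$ in the direction $f$ is
$$\langle\nabla h(\rho(g)),f(g)\rangle=\langle\nabla h(\rho(g)),\,p_if(g)\rangle. \tag{3}$$

Let $C$ be any connected component of the compact manifold $R$.

**Step 1: the function $\rho\mapsto\operatorname{Re}\operatorname{tr}\rho(\lambda_i)$ is constant on $C$.** Its derivative vanishes everywhere, by (3) with $h=\operatorname{Re}\operatorname{tr}$ and Lemma 3(a).

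**Step 2: $C$ contains the trivial representation.** Choose $\rho\in C$ maximizing the continuous function
$$\Phi(\rho)=\prod_{i=1}^m\big|\det(I+\rho(\mu_i))\big|.$$
The maximum is positive. Indeed, the circle of representations $g\mapsto z^{\phi(g)}\rho(g)$, $|z|=1$, lies in $C$, and $\Phi$ vanishes for only finitely many $z$.

Put $h(A)=\log|\det(I+A)|$, defined where $-1$ is not an eigenvalue of $A$. Then $\rho$ is a critical point of $\log\Phi=\sum_ih(\rho(\mu_i))$. By Lemma 3(b), there is a tangent vector $f$ with $p_if(\mu_i)=\nabla h(\rho(\mu_i))$ for all $i$. Differentiating in this direction and using (3), we get
$$\sum_{i=1}^m\|\nabla h(\rho(\mu_i))\|^2=0.$$
So each $\rho(\mu_i)$ is a critical point of $h$.

If the eigenvalues of $A$ have arguments $\theta_1,\dots,\theta_k\in(-\pi,\pi)$, then
$$h(A)=\sum_j\log\big(2\cos(\theta_j/2)\big),\qquad \frac{\partial h}{\partial\theta_j}=-\tfrac12\tan(\theta_j/2).$$
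Thus the only critical point of $h$ is $I$, and $\rho(\mu_i)=I$ for all $i$. The meridians normally generate $G$, so $\rho$ is trivial.

By Steps 1 and 2, $\operatorname{Re}\operatorname{tr}\rho(\lambda_i)=k$ for every $\rho\in R$ and every $i$. A matrix in $U(k)$ whose trace has real part $k$ is the identity. $\square$

*Proof of the Theorem.* The "only if" direction was proved in Section 2. Assume (A). Every finite group embeds in some $U(k)$, so by the Proposition each $\lambda_i$ is trivial in every finite quotient of $G$. By residual finiteness, $\lambda_i=1$ in $G$.

By Dehn's lemma, each $L_i$ bounds an embedded disc disjoint from the other components. A thin ball around the disc for $L_m$ shows that $L_m$ is an unknot split from the rest of $L$. The remaining components still bound such discs, so $L$ is trivial by induction on $m$. $\square$

## 6. Remarks

**1. Finite quotients are implicit in the theorem.** Already for $m=1$, the theorem implies that every nontrivial knot group has a nonabelian finite quotient.

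To see this, suppose that all finite quotients of a knot group $G$ are abelian. Finitely generated linear groups are residually finite (Malcev), so every rational representation of $G$ factors through $\phi\colon G\to\mathbb Z$. The same then holds for the affine action $v\mapsto gv+f(g)$ defined by a cocycle. Hence $\dim Z^1(G;V)=\dim V$ for every rational $V$. Apply this to the dual of $(\Lambda/p)^k$, where $p\in\Lambda$ is irreducible and $g$ acts by $t^{\phi(g)}\alpha(g)$. By (1), $M_\alpha/pM_\alpha=0$ for every $p$. So $M_\alpha=0$ for all $\alpha$, and the theorem says that the knot is trivial.

**2. Scope.** The theorem with $\mathbb C$ in place of $\mathbb Q$ follows at once. The "only if" argument works over any field, and extending scalars changes neither the rank of $M_\alpha$ nor whether it has torsion.

We do not reprove the separate results of [4] on split links, the trefoil and the figure-eight knot. Also, unlike the virtual fibering method, our argument does not show that a detecting representation can be chosen with finite image. The theorem as stated does not assert this.
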